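\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bs}{\boldsymbol}

\title{Degrees of prescribed residues: sharp results for random graphs\\ and the failure of Gallai's theorem modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic distribution of the largest order of an induced subgraph of $G_{n,1/2}$ with all degrees congruent to $r\pmod q$. Its fluctuations have constant order, which improves the bound $O(\log^{10}n)$ of Ferber, Hardiman and Krivelevich. The result holds for all $q=o((n/\log n)^{1/3})$, where the exponent $1/3$ is best possible, and it extends to sparse and inhomogeneous random graphs. In the same range, the least number of such subgraphs that partition the vertex set is with high probability $q$ or $q+1$, and it is $q+1$ if $q\to\infty$.
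Finally, we show that the randomness cannot be dropped. For every $q\ge3$ there are $n$-vertex graphs for which every partition into induced subgraphs with all degrees divisible by $q$ has $\Omega(\log n/\log q)$ parts. This answers a 1994 question of Caro, Krasikov and Roditty in the negative.
\end{abstract}

\section{Introduction}

A classical theorem of Gallai (see \cite[Problem 5.17]{lovasz}) says that the vertices of any graph can be split into two sets so that each vertex has an even number of neighbours in its own set. This paper concerns what remains of the theorem for other moduli. Given integers $q\ge2$ and $r$, call a set $W\subseteq V(G)$ \emph{good} if all degrees of $G[W]$ are congruent to $r\pmod q$. Let $f(G,r,q)$ be the largest size of a good set, and let $p(G,r,q)$ be the least number of good sets that partition $V(G)$.

Put $\kappa=\gcd(q,2)$ and call an integer $j$ \emph{admissible} if $\kappa$ divides $rj$. Degree sums are even, so every good set has admissible size.

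Scott \cite{scott92} determined $f(G_{n,1/2},1,2)$ asymptotically. For all fixed $q$ and $r$, Ferber, Hardiman and Krivelevich \cite{FHK} proved that with high probability $f(G_{n,1/2},r,q)=k^*+O(\log^{10}n)$, where
\[
k^*=\max\Big\{k:\binom nk q^{-k}\ge1\Big\}.
\]
Our first theorem gives the asymptotic distribution, in a more general model. For $0<\rho\le1/2$, say that a graph on $[n]$ is \emph{$\rho$-random} if its edges appear independently, each with its own probability in $[\rho,1-\rho]$. Examples are $G_{n,\rho}$, and any fixed graph in which each pair is flipped with probability $\rho$. All of $\rho$, $q$ and $r$ may depend on $n$.

\begin{theorem}\label{thm:law}
Let $G$ be $\rho$-random, where $q^3\log n=o(\rho n)$. Then, uniformly in $1\le k\le n$,
\[
\Prb[f(G,r,q)<k]=e^{-\lambda_k}+o(1),\qquad\text{where}\quad
\lambda_k=\kappa\sum_{\substack{j\ge k\\ j\text{ admissible}}}\binom nj q^{-j}.
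\]
In particular, $|f(G,r,q)-k^*|\le\omega(n)$ with high probability whenever $\omega(n)\to\infty$, and no interval of bounded length contains $f(G,r,q)$ with high probability.
\end{theorem}

For $G_{n,1/2}$ this covers all $q=o((n/\log n)^{1/3})$. The conclusion can fail when $q$ has order $(n\log n)^{1/3}$; see Remark \ref{rem:sharp}.

We turn to partitions, for which $n$ must be admissible. Settling a problem of Scott \cite{scott01}, Ferber, Hardiman and Krivelevich \cite{FHK} showed that $p(G_{n,1/2},r,q)\le q+1$ with high probability for fixed $q$. Balister, Powierski, Scott and Tan \cite{BPST} proved that for fixed $q\ge3$ the number of partitions into $q$ good sets is asymptotically Poisson, so that the values $q$ and $q+1$ both occur with probability bounded away from zero. They also noted that their proof applies to $G_{n,\rho}$ when $\rho n/\log n$ is large. We allow $q$ to grow, and then only one value survives.

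\begin{theorem}\label{thm:packing}
There is an absolute constant $C$ such that the following holds. Let $n$ be admissible and let $G$ be $\rho$-random, where $\rho n\ge Cq^3\log n$. Then with high probability $p(G,r,q)\in\{q,q+1\}$. If $q\to\infty$, then with high probability $p(G,r,q)=q+1$.
\end{theorem}

For fixed $q$ and $r\not\equiv0$ the condition on $\rho$ is optimal up to the constant, since an isolated vertex lies in no good set.

When $r=0$ there is no such obstacle, and one may hope to remove the randomness altogether. Caro, Krasikov and Roditty \cite{CKR} asked whether, for each $q$, the quantity $p(G,0,q)$ is bounded over all graphs $G$. Gallai's theorem is the case $q=2$, and Scott's problem is the random version of this question (see the discussion in \cite{BPST}). We show that the answer is negative for every other modulus.

\begin{theorem}\label{thm:counter}
There is an absolute constant $n_0$ such that for all $q\ge3$ and $n\ge n_0$ some graph $G$ on $n$ vertices satisfies
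\[
p(G,0,q)>\frac{\log n}{40\log q}.
\]
\end{theorem}

We do not settle whether $f(G,0,q)\ge c_q|V(G)|$ for every graph $G$, with some $c_q>0$. If so, then repeatedly removing a largest good set gives $p(G,0,q)=O_q(\log n)$, and Theorem \ref{thm:counter} has the right order in $n$. Our construction also answers a question on dominating sets studied by Caro and Jacobson \cite{CJ} and by Yuster \cite{yuster}; see Remark \ref{rem:dom}.

The proofs of Theorems \ref{thm:law} and \ref{thm:packing} combine moment calculations with discrete Fourier analysis, following \cite{FHK,BPST}. The additional points are that distinct good sets are almost never close to each other, and that several large good sets almost always intersect as random sets do. For Theorem \ref{thm:counter} we build a graph whose adjacency matrix has small rank once its diagonal entries are changed to $2$. We start from a fooling-set matrix of small rank. Such matrices, and the use of tensor powers to obtain them, come from communication complexity; see Dietzfelbinger, Hromkovi\v{c} and Schnitger \cite{DHS}, and also \cite{FHLT}.

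\paragraph{Notation}
Logarithms are natural, congruences are modulo $q$, and $e_q(y)=e^{2\pi iy/q}$. Vectors are written in boldface, and $\bs e_i$ is the $i$-th unit vector. The empty set is good. The \emph{weight} of a vertex set $W$ is $w(W)=\kappa q^{-|W|}$.

\section{Auxiliary results}

\subsection{Chernoff's bounds}

\begin{lemma}[see \cite{hoeffding} and {\cite[Chapter 2]{JLR}}]\label{lem:chernoff}
Let $X$ be binomial or hypergeometric, with $m$ trials and mean $\mu$. Then $\Prb[X\le\mu/2]\le e^{-\mu/8}$, and $\Prb[|X-\mu|\ge a]\le2e^{-2a^2/m}$ for all $a>0$.
\end{lemma}

\subsection{Key technical lemmas}

We state four lemmas here and prove them in the next subsection. The first concerns the degree of a single vertex. Its part (a) is a quantitative form of the upper bound in \cite[Lemma 2.3]{FHK}.

\begin{lemma}\label{lem:row}
Let $\xi$ be a sum of $m$ independent Bernoulli variables with means in $[\rho,1-\rho]$, and let $a\in\Z_q$.
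\begin{enumerate}
\item[(a)] If $m\rho\ge q^2$, then $\Prb[\xi\equiv a]\le(1+e^{-m\rho/q^2})/q\le2/q$.
\item[(b)] For all $m$, we have $\Prb[\xi\equiv a]\le\exp(-\frac12\min\{1,m\rho\})$.
\end{enumerate}
\end{lemma}

In the next two lemmas $G$ is $\rho$-random, $n$ is large, and
\begin{equation}\label{eq:range}
\rho n\ge Cq^3\log n.
\end{equation}
A set is good with probability close to its weight, even after many of its pairs are revealed.

\begin{lemma}\label{lem:classes}
Let $0<\epsilon<1$ and assume \eqref{eq:range} with $C\ge6/\epsilon^3$. Let $W$ be a set of at least $\epsilon n/q$ vertices, split into $h$ classes of size at least $\epsilon|W|$. Condition on any outcome of all pairs except those joining two different classes.
\begin{enumerate}
\item[(a)] If $h=2$, then $\Prb[W\text{ is good}]\le2q\,w(W)$.
\item[(b)] If $h=3$ and $|W|$ is admissible, then $\Prb[W\text{ is good}]=(1\pm n^{-2})\,w(W)$.
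\end{enumerate}
\end{lemma}

Say that $J$ is \emph{close to} $I$ if $|J|\ge|I|-2$ and $|J\setminus I|\le|I|/1000$. The third lemma shows that good sets do not come in clusters.

\begin{lemma}\label{lem:close}
Assume \eqref{eq:range} with $C$ a large absolute constant, and let $|I|\ge n/(2q)$. Condition on any outcome of all pairs except those with exactly one end in $I$. Then
\[
\sum_{J\text{ close to }I,\ J\not\subseteq I}\Prb[J\text{ is good}]\le\frac1n.
\]
\end{lemma}

The last lemma is used only for Theorem \ref{thm:counter}. It says that two random walks with the same first steps are not unlikely to both end at zero.

\begin{lemma}\label{lem:walk}
Let $\Gamma$ be an abelian group of order $g$, let $P$ be a finite nonempty set, and let $s\ge1$ be an integer. Choose $z_i,a_i,b_i\in P$ and $m,m'\in\{0,\dots,4sg-1\}$ uniformly and independently, and form the sequences
\[
X=(z_1,\dots,z_s,a_1,\dots,a_m),\qquad Y=(z_1,\dots,z_s,b_1,\dots,b_{m'}).
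\]
Then for all functions $\phi,\psi:P\to\Gamma$,
\[
\Prb\Big[\sum_{a\in X}\phi(a)=\sum_{b\in Y}\psi(b)=0\Big]\ge\frac1{2g^2},
\]
where sums over sequences are taken with multiplicity.
\end{lemma}

\subsection{Proofs of key lemmas}

If $\zeta$ is a Bernoulli variable with mean $\tau\in[\rho,1-\rho]$ and $|\ell|\le q/2$, then
\begin{equation}\label{eq:char}
|\E\,e_q(\ell\zeta)|=\big(1-4\tau(1-\tau)\sin^2(\pi\ell/q)\big)^{1/2}\le e^{-4\rho\ell^2/q^2},
\end{equation}
because $4\tau(1-\tau)\ge2\rho$ and $|\sin(\pi\ell/q)|\ge2|\ell|/q$.

\begin{proof}[Proof of Lemma \ref{lem:row}]
For (a), put $y=m\rho/q^2\ge1$. Fourier inversion and \eqref{eq:char} give
\[
q\,\Prb[\xi\equiv a]\le1+2\sum_{\ell\ge1}e^{-4y\ell^2}\le1+e^{-y}.
\]
For (b), generate each summand by using a fair coin with probability $2\rho$ and a suitably biased coin otherwise. If some fair coin is used, then $\xi\equiv a$ has conditional probability at most $1/2$. Hence, with $y=\min\{1,m\rho\}$,
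\[
\Prb[\xi\equiv a]\le\tfrac12(1+e^{-2y})=e^{-y}\cosh y\le e^{-y+y^2/2}\le e^{-y/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:classes}]
Let $\zeta_{uv}$ be the indicator of the edge $uv$. By Fourier inversion,
\begin{equation}\label{eq:fourier}
q^{|W|}\,\Prb[W\text{ is good}]=\sum_{\bs x\in\Z_q^W}e_q\Big(-r\sum_vx_v\Big)\prod_{uv\in\binom W2}\E\,e_q\big((x_u+x_v)\zeta_{uv}\big).
\end{equation}
Call a pair $uv$ \emph{violated} by $\bs x$ if it joins different classes and $x_u+x_v\not\equiv0$. Let $a(\bs x)$ be the number of violated pairs, and let $\Lambda=\{\bs x:a(\bs x)=0\}$.

If $h=2$, then $\Lambda$ consists of the $q$ vectors equal to some $c$ on one class and to $-c$ on the other. If $h=3$, it consists of the $\kappa$ constant vectors whose value $c$ satisfies $2c\equiv0$, and each of these contributes exactly $1$ to \eqref{eq:fourier} when $|W|$ is admissible. It remains to show that the terms with $\bs x\notin\Lambda$ have total modulus at most $n^{-2}$.

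Let $\bs x$ have Hamming distance $s\ge1$ from $\Lambda$. Form a set $U=\{u_1,\dots,u_h\}$ by choosing a random vertex from each class. Suppose that $U$ contains no violated pair. Then the vector equal to $x_{u_i}$ on the $i$-th class lies in $\Lambda$, and every vertex at which it differs from $\bs x$ forms a violated pair with a vertex of $U$. So at least $s$ violated pairs meet $U$. Thus, for every $U$,
\[
s\le|W|\cdot\#\{\text{violated pairs inside }U\}+\#\{\text{violated pairs meeting }U\}.
\]
Taking expectations, we get
\[
s\le\frac{|W|\,a(\bs x)}{(\epsilon|W|)^2}+\frac{2a(\bs x)}{\epsilon|W|}\le\frac{3a(\bs x)}{\epsilon^2|W|}\le\frac{3q\,a(\bs x)}{\epsilon^3n}.
\]
By \eqref{eq:char} and \eqref{eq:range}, the term of $\bs x$ has modulus at most $e^{-4\rho a(\bs x)/q^2}\le n^{-6s}$. At most $q(nq)^s\le n^{3s}$ vectors have distance $s$ from $\Lambda$, and $\sum_{s\ge1}n^{-3s}\le n^{-2}$.
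\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:close}]
Write $m=|I|$ and $a=|J\setminus I|$. Then $1\le a\le m/1000$ and $|I\setminus J|\le a+2\le3a$. Choose disjoint sets $D_1,D_2\subseteq I\cap J$, each of size at least $m/3$.

Reveal everything except the pairs between $J\setminus I$ and $D_1\cup D_2$. Next reveal the pairs between $J\setminus I$ and $D_1$, and apply Lemma \ref{lem:row}(b) to each vertex of $D_1$. Finally reveal those between $J\setminus I$ and $D_2$, and apply Lemma \ref{lem:row}(a) to each vertex of $J\setminus I$. In each stage different vertices use disjoint sets of pairs, so
\[
\Prb[J\text{ is good}]\le(2/q)^a\exp\big(-\tfrac m6\min\{1,a\rho\}\big).
\]
For given $a$ there are at most $(en/a)^a(em/(3a))^{3a}$ sets $J$. As $n\le2qm$, together they contribute at most
\[
\exp\big(4a\log(2m/a)-\tfrac m6\min\{1,a\rho\}\big).
\]
The quantity $4a\log(2m/a)$ is at most $m/12$, since $a\le m/1000$. It is also at most $ma\rho/12$, since $m\rho\ge48\log(2n)$. Hence each $a$ contributes at most $e^{-m\rho/12}\le n^{-4}$, and the lemma follows.
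\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Put $L=4sg$ and $S_j=\phi(a_1)+\dots+\phi(a_j)$, and let $\pi(\gamma)=\Prb[S_m=\gamma]$. Then $L\pi(\gamma)$ is the expected number of visits of the walk to $\gamma$ at times $0,\dots,L-1$. Restarting the walk at its first visit to $\gamma$ shows that $\pi(\gamma)\le\pi(0)$. In particular, $\pi(0)\ge1/g$.

Given $z_1,\dots,z_s$, the probability that $\sum_{a\in X}\phi(a)=0$ is $\pi(-\sum_i\phi(z_i))$. Write it as $\pi(0)A$, so that $A$ is a random variable with values in $[0,1]$. We have
\[
\pi(0)\,\E A=\frac1L\sum_{j=s}^{L+s-1}\Prb[S_j=0]\ge\pi(0)-\frac sL,
\]
and so $\E A\ge3/4$. Define $\pi'$ and $A'$ in the same way from $\psi$ and $Y$. The two sums are independent given the $z_i$. The required probability is therefore
\[
\pi(0)\pi'(0)\,\E[AA']\ge g^{-2}\,\E[A+A'-1]\ge\frac1{2g^2}.\qedhere
\]
\end{proof}

\section{Large induced subgraphs}

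Here we prove Theorem \ref{thm:law}. Its hypothesis gives \eqref{eq:range} for every fixed $C$, once $n$ is large. We first reduce to the case $k=k^*+O(1)$, and then count tuples of good sets.

\subsection{The first moment}

Put $b_j=\binom njq^{-j}$ and $H(y)=-y\log y-(1-y)\log(1-y)$. Recall that
\[
\frac{e^{nH(j/n)}}{n+1}\le\binom nj\le e^{nH(j/n)}.
\]
Since $H(y)\ge y\log(1/y)+y(1-y)$, for $j=\lfloor1.3n/q\rfloor$ we get $\log b_j\ge j(0.35-\log1.3)-\log(n+1)>0$. On the other hand, $b_j<1$ if $j>en/q$. The same holds if $j\ge0.8n$, as $H(0.8)<0.8\log2$. Thus
\[
\lfloor1.3n/q\rfloor\le k^*\le\min\{en/q,\ 0.8n\}.
\]
The ratio $b_{j+1}/b_j=(n-j)/(q(j+1))$ is at most $0.8$ for all $j\ge1.25n/q$, and at least $1/15$ for $j=k^*+O(1)$. In particular $1\le b_{k^*}\le15$. So for each fixed integer $D$ and large $n$, the number $\lambda_{k^*+D}$ lies between two positive constants depending only on $D$. Moreover, $\lambda_{k^*+D}=O(0.8^D)$ and $\lambda_{k^*-D}\ge1.25^{D-1}$ for $D\ge1$.

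These estimates show that the last sentence of Theorem \ref{thm:law} follows from the formula. Both $\Prb[f(G,r,q)<k]$ and $e^{-\lambda_k}$ are monotone in $k$, so they also show that it suffices to prove the formula for $k=k^*+D$ with $D$ fixed. Passing to subsequences, we may assume that $\lambda_k\to\lambda\in(0,\infty)$, and that either $q$ is constant or $q\to\infty$. Put $x=k/n$, so that $1/q\le x\le\min\{5/6,3/q\}$.

Let $\mathcal S$ be the family of vertex sets whose size is admissible and lies in $[k,k+\log n]$. By the bound on the ratio, $\sum_{I\in\mathcal S}w(I)\to\lambda$, and the larger sets have total weight $o(1)$. By Lemma \ref{lem:classes}(b), with high probability none of the larger sets is good. Writing $X$ for the number of good sets in $\mathcal S$, we must therefore show that
\begin{equation}\label{eq:goal}
\Prb[X=0]\to e^{-\lambda}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:law}}

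A tuple $(I_1,\dots,I_t)\in\mathcal S^t$ splits $[n]$ into \emph{atoms} $A_{\bs\alpha}$, indexed by $\bs\alpha\in\{0,1\}^t$. The atom $A_{\bs\alpha}$ consists of the vertices that lie in $I_i$ exactly when $\alpha_i=1$. A vertex is \emph{private} to $I_i$ if it lies in $I_i$ and in no other set of the tuple.

\begin{definition}
The tuple is \emph{typical} if for every $\bs\alpha$, with $|\bs\alpha|=\sum_i\alpha_i$,
\[
\Big||A_{\bs\alpha}|-nx^{|\bs\alpha|}(1-x)^{t-|\bs\alpha|}\Big|\le2^{-t}k^{2/3}.
\]
\end{definition}

Every $1$-tuple is typical. Reordering a typical tuple or deleting one of its sets leaves it typical. Fix $t$ and put $\epsilon=6^{-t}/1000$. Each set of a typical $t$-tuple has at least $6^{-t}k$ private vertices, so its sets are distinct. We use two more facts.

\begin{enumerate}
\item[(i)] The sum of $\prod_iw(I_i)$ over all atypical $t$-tuples is $o(1)$.

Indeed, choose the sets independently, with probabilities proportional to their weights. Given its size, $I_i$ meets an atom $A$ of the earlier sets in a hypergeometric number of vertices with mean $x|A|+O(\log n)$. By Lemma \ref{lem:chernoff}, with high probability all these numbers are within $k^{0.6}$ of their means, and then the tuple is typical.

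\item[(ii)] Suppose that $J\in\mathcal S$ has at least $\epsilon k$ vertices outside $I_1\cup\dots\cup I_m$. Then, given $G[I_1],\dots,G[I_m]$, the set $J$ is good with probability $(1+o(1))w(J)$.

This is Lemma \ref{lem:classes}(b), where two classes consist of $\lfloor\epsilon k/2\rfloor$ such vertices each and the third is the rest of $J$.
\end{enumerate}

Let $Y_t$ count the typical $t$-tuples of good sets. By (i) and (ii),
\begin{equation}\label{eq:Y}
\E Y_t\to\lambda^t.
\end{equation}
For $t\ge2$, let $Z_t$ count the atypical tuples $(I_1,\dots,I_{t-1},J)$ of distinct good sets in $\mathcal S$ for which $(I_1,\dots,I_{t-1})$ is typical.

\begin{claim}\label{claim:Z}
For every fixed $t\ge2$ we have $\E Z_t\to0$.
\end{claim}

\begin{proof}
The tuples in which $J$ has at least $\epsilon k$ private vertices contribute $o(1)$, by (i) and (ii).

Next consider the tuples with $|J\triangle I_i|\le\epsilon k$ for some $i$. One of these two sets is close to the other and not contained in it. By Lemma \ref{lem:close}, the expected number of such pairs of good sets is $O(1/n)$. Each of the other $t-2$ sets still has at least $\epsilon k$ private vertices. So by (ii) these tuples contribute $O(1/n)\cdot(\lambda+o(1))^{t-2}=o(1)$.

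Now fix a typical tuple $(I_1,\dots,I_{t-1})$. The remaining sets $J$ satisfy
\begin{equation}\label{eq:remaining}
\Big|J\setminus\bigcup_iI_i\Big|<\epsilon k\qquad\text{and}\qquad|J\triangle I_i|>\epsilon k\ \text{ for all }i.
\end{equation}
It suffices to show that the probability that all $t$ sets are good, summed over these $J$, is $o(\prod_{i<t}w(I_i))$, uniformly in the fixed tuple.

\medskip\noindent\emph{Case 1: $q\to\infty$.}
Here $x\to0$, so only $o(k)$ vertices lie in more than one $I_i$. Also $|J\setminus I_i|\ge\epsilon k/3$ for each $i$, and $q^2/\rho=o(k)$. Choose $R\subseteq J$ of size $o(k)$ containing at least $q^2/\rho$ vertices of each $J\setminus I_i$.

At least $k/2$ vertices $v\in J\setminus R$ lie in at most one $I_i$. For each of them, at least $q^2/\rho$ of the pairs from $v$ to $R$ lie inside no $I_i$. Reveal these pairs last. By Lemma \ref{lem:row}(a), given that all the $I_i$ are good, $J$ is good with probability at most $(2/q)^{k/2}$. By \eqref{eq:remaining} there are at most $2^{tk}(eq/\epsilon)^{\epsilon k}$ choices of $J$. The product of these two bounds tends to zero.

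\medskip\noindent\emph{Case 2: $q$ is constant.}
Call the atoms of $(I_1,\dots,I_{t-1})$ \emph{old}. Each has $\Omega(n)$ vertices. Call an atom of the whole $t$-tuple \emph{large} if it has at least $\sigma=\lceil n/\log n\rceil$ vertices. Let $K$ be the subgroup of $\Z_q^t$ generated by the indices of the large atoms. Every old atom contains a large atom, so $K$ projects onto the first $t-1$ coordinates.

Form a set $R$ by taking a piece of $\sigma$ vertices from each large atom, and reveal all pairs except those with exactly one end in $R$. For $v\notin R$, the numbers of neighbours of $v$ in the pieces are independent. Since $\sigma\rho\to\infty$, each takes any given residue with probability at most $(1+o(1))/q$. Hence the distribution of
\[
\big(|N(v)\cap I_1|,\dots,|N(v)\cap I_{t-1}|,|N(v)\cap J|\big)\in\Z_q^t
\]
is at most $1+o(1)$ times the uniform distribution on a coset of $K$. These vectors are independent for different $v\notin R$. If $v$ lies in some $m$ of the sets and $K$ projects onto the corresponding $m$ coordinates, then $v$ has the right degree in these sets with probability at most $(1+o(1))q^{-m}$. Note also that $|R|=o(n)$ and $\prod_{i<t}w(I_i)=e^{o(n)}q^{-(t-1)k}$.

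Suppose first that some old atom contains two large atoms. Then $\bs e_t\in K$, so $K=\Z_q^t$, and all $t$ sets are good with probability at most $e^{o(n)}q^{-tk}$. By Lemma \ref{lem:chernoff}, the first condition in \eqref{eq:remaining} leaves at most $e^{-\Omega(n)}|\mathcal S|=e^{-\Omega(n)}q^k$ choices of $J$. These sets contribute $e^{-\Omega(n)}q^{-(t-1)k}$, as required.

Otherwise each old atom $A_{\bs\alpha}$ contains exactly one large atom, with index $(\bs\alpha,\theta(\bs\alpha))$, say. Then $J$ differs in $o(n)$ vertices from the union of the old atoms with $\theta(\bs\alpha)=1$. So there are only $e^{o(n)}$ such sets $J$. The function $\theta$ is not identically zero. By \eqref{eq:remaining}, it satisfies $\theta(\bs0)=0$ and is not a coordinate function.

Choose $\bs\alpha$ with $\theta(\bs\alpha)=1$ and $|\bs\alpha|$ minimal. We claim that $K$ contains a vector that vanishes on the support of $\bs\alpha$ and has last coordinate $\pm1$. If $|\bs\alpha|\ge2$, then $\theta(\bs e_i)=0$ for all $i$, and we take $(\bs\alpha,1)-\sum_i\alpha_i(\bs e_i,0)$. If $\bs\alpha=\bs e_i$, we choose $\bs\beta$ with $\theta(\bs\beta)\ne\beta_i$ and take $(\bs\beta,\theta(\bs\beta))-\beta_i(\bs e_i,1)$.

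It follows that $K$ projects onto the support of $(\bs\alpha,1)$. Each of the $\Omega(n)$ vertices of $A_{(\bs\alpha,1)}\setminus R$ therefore gives a factor $1/q$ for its degree in $J$, in addition to the factors for the $I_i$. So all $t$ sets are good with probability at most $e^{-\Omega(n)}q^{-(t-1)k}$. Summing over the $e^{o(n)}$ sets $J$ finishes the proof.
\end{proof}

We can now prove \eqref{eq:goal}. Fix $T$, and let $\mathcal E$ be the event that every tuple of at most $T$ distinct good sets in $\mathcal S$ is typical. Suppose that $\mathcal E$ fails, and fix an atypical tuple witnessing this. Take any typical $t$-tuple of good sets with $0\le t\le T$, and append the missing members of the witness one at a time. At some point the tuple first becomes atypical, and different starting $t$-tuples give different results. Thus, with $Y_0=1$,
\[
Y_t\,\mathbf 1_{\mathcal E^c}\le Z_2+\dots+Z_{2T}.
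\]
By Claim \ref{claim:Z} and \eqref{eq:Y}, we have $\Prb[\mathcal E]\to1$, and the $t$-th factorial moment of $X\mathbf 1_{\mathcal E}$ tends to $\lambda^t$ for $1\le t\le T$. Bonferroni's inequalities give
\[
\limsup_{n\to\infty}\Big|\Prb[X=0]-\sum_{t<T}\frac{(-\lambda)^t}{t!}\Big|\le\frac{\lambda^T}{T!}.
\]
Letting $T\to\infty$ proves \eqref{eq:goal}, and with it Theorem \ref{thm:law}.\qed

\begin{remark}\label{rem:sharp}
Let $G=G_{n,1/2}$, let $(30n\log n)^{1/3}\le q\le\sqrt n$, and take $r\equiv\lfloor(k^*+q)/2\rfloor$. We still have $\lfloor n/q\rfloor\le k^*\le en/q$. Suppose that $|k-k^*|\le q/4$, so that $k\le3n/q$. In a good $k$-set every degree $d_v$ differs from $(k-1)/2$ by at least $q/3$. Hence $\sum_v\pm(d_v-(k-1)/2)\ge kq/3$ for some choice of signs. For fixed signs this is a sum of $\binom k2$ independent centred variables in $[-1,1]$, so the event has probability at most $e^{-q^2/9}$ by Hoeffding's inequality \cite{hoeffding}. As $n(2n)^{3n/q}e^{-q^2/9}\to0$, with high probability $|f(G,r,q)-k^*|>q/4$. So the range of $q$ in Theorem \ref{thm:law} is optimal for $G_{n,1/2}$ up to a logarithmic factor.
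\end{remark}

\section{Packing}

In this section we prove Theorem \ref{thm:packing}. We assume \eqref{eq:range} with $C$ a large absolute constant. In particular, $n/q^2\ge Cq\log n$.

\subsection{The upper bound}

As in \cite{FHK}, we apply the second moment method to nearly balanced partitions. Put $t=q+1$. Since $n$ is admissible, we can write $n=n_1+\dots+n_t$ with all $n_j$ admissible and $|n_i-n_j|\le2$. Then $n_j\ge n/(2q)$.

Let $\mathcal P$ be the set of ordered partitions of $[n]$ with these part sizes. The largest multinomial coefficient with $t$ parts is at least $t^n/(n+1)^t$. We reach $|\mathcal P|$ from it by moving at most $t$ elements, and each move costs a factor of at most $2$. Hence $|\mathcal P|\ge t^nn^{-2t}$.

Let $X$ count the members of $\mathcal P$ with all parts good. By Lemma \ref{lem:classes}(b), $\E X=(1+o(1))|\mathcal P|\kappa^tq^{-n}$. Fix $(U_1,\dots,U_t)\in\mathcal P$ and condition on any outcome of $G[U_1],\dots,G[U_t]$. In the conditioned space, put $R(W)=\Prb[W\text{ is good}]/w(W)$. Disjoint sets are still good independently. So $\E X^2\le(1+o(1))(\E X)^2$ follows from the next claim, and Chebyshev's inequality then gives $X>0$ with high probability.

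\begin{claim}
Uniformly in the $U_i$ and in the conditioning,
\[
\frac1{|\mathcal P|}\sum_{(V_1,\dots,V_t)\in\mathcal P}\ \prod_{j=1}^tR(V_j)\le1+o(1).
\]
\end{claim}

\begin{proof}
Let $W$ have one of the sizes $n_j$. Call $W$ \emph{scattered} if $|W\cap U_i|\le0.4|W|$ for all $i$, and \emph{close} if it is close to some $U_i$.

If $W$ is scattered, the sets $W\cap U_i$ can be grouped into three classes of size at least $0.1|W|$. Indeed, take them in decreasing order of size, and stop filling each of the first two classes as soon as it reaches $0.1|W|$. Neither of these classes then exceeds $0.4|W|$. Lemma \ref{lem:classes}(b) gives $R(W)\le1+n^{-2}$.

If $W$ is neither scattered nor close, then for some $i$ both $W\cap U_i$ and $W\setminus U_i$ have at least $|W|/2000$ vertices, and Lemma \ref{lem:classes}(a) applies. Thus $R(W)\le2q$ whenever $W$ is not close.

We split the partitions into three kinds. Those with all parts scattered contribute at most $(1+n^{-2})^t=1+o(1)$.

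Next consider those with no close part, but with some part that is not scattered. In a random member of $\mathcal P$, the size of $V_j\cap U_i$ is hypergeometric with mean at most $0.35n_j$, as $t\ge3$. By Lemma \ref{lem:chernoff}, these partitions contribute at most
\[
2t^2e^{-n/(400q)}(2q)^t=o(1).
\]

Finally consider those with a close part. At most $n^2$ subsets of $U_i$ are close to $U_i$. So Lemma \ref{lem:close} gives, for each $j$,
\[
t^{-n_j}\sum_{W\text{ close},\ |W|=n_j}R(W)\le(q/t)^{n_j}\,t(n^2+1)\le n^4e^{-n/(3q^2)}=:\eta<1.
\]
Once the set $T$ of indices of the close parts and the parts $V_j$ with $j\in T$ are chosen, there are at most $t^{n-\sum_{j\in T}n_j}$ ways to complete the partition. These partitions therefore contribute at most
\[
\frac{t^n}{|\mathcal P|}\,(2q)^t\sum_{\emptyset\ne T\subseteq[t]}\eta^{|T|}\le(4qn^2)^t\,\eta=o(1).\qedhere
\]
\end{proof}

\subsection{The lower bound}

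We count ordered partitions into $q$ good sets, allowing empty parts. Put $Q(W)=q^{|W|}\,\Prb[W\text{ is good}]$. The expected number of such partitions is the mean of $\prod_jQ(V_j)$, where $V_1,\dots,V_q$ are the classes of a uniformly random $q$-colouring of $[n]$.

Call $W$ \emph{small} if $|W|<n/(100q)$. If $W$ is not small, then $Q(W)\le(1+n^{-2})\kappa\le3$ by Lemma \ref{lem:classes}(b). If $W$ is small, set aside $m=\lceil q^2/\rho\rceil$ of its vertices (or all of them, if there are fewer). Applying Lemma \ref{lem:row}(a) to the pairs from each other vertex to these gives
\[
Q(W)\le q^m2^{|W|}\le e^{n/(50q)}.
\]
By Lemma \ref{lem:chernoff}, any $s$ given colour classes are all small with probability at most $e^{-sn/(8q)}$. So the expected number of partitions into good sets with a small part is at most
\[
3^q\sum_{s\ge1}q^se^{-sn/(10q)}=o(1).
\]
Empty parts are small, so $p(G,r,q)\ge q$ with high probability.

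The expected number of ordered partitions into good sets with no small part is at most $(1+o(1))\kappa^q$, and each unordered partition is counted $q!$ times. Hence
\[
\Prb[p(G,r,q)\le q]\le\frac{\kappa^q}{q!}+o(1),
\]
which tends to zero if $q\to\infty$. This proves Theorem \ref{thm:packing}.\qed

\section{Packing arbitrary graphs}

We deduce Theorem \ref{thm:counter} from a statement in linear algebra.

\begin{theorem}\label{thm:linear}
Let $q\ge2$ and $k,s\ge1$ be integers. There is a graph $G$ with at most $2^{94}s^{16}q^{39k}$ vertices such that for every map $\bs c:V(G)\to\Z_q^k$, some vertex $v$ satisfies
\begin{equation}\label{eq:zero}
2s\,\bs c(v)+\sum_{u\in N(v)}\bs c(u)=\bs0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $k=\lfloor\log n/(40\log q)\rfloor$. We need a graph with $p(G,0,q)>k$, so we may assume that $k\ge1$. Take $G$ from Theorem \ref{thm:linear} with $s=1$. It has at most $2^{94}n^{39/40}\le n$ vertices if $n_0$ is large.

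Given any partition $V(G)=V_1\cup\dots\cup V_k$, with empty parts allowed, put $\bs c(u)=\bs e_i$ for $u\in V_i$. Let $v$ satisfy \eqref{eq:zero}, and say $v\in V_i$. The $i$-th coordinate of \eqref{eq:zero} says that the degree of $v$ in $G[V_i]$ is congruent to $-2$. Since $q\ge3$, this degree is not divisible by $q$. So $p(G,0,q)>k$, and this remains true when we add isolated vertices to reach order $n$.
\end{proof}

It remains to prove Theorem \ref{thm:linear}. We construct a symmetric integer matrix $B$ of small rank, with diagonal entries $2s$ and all other entries in $\{0,1\}$. The left-hand side of \eqref{eq:zero} will be a coordinate of $B\bs c$. The small rank leaves few possibilities for $B\bs c$, and a union bound shows that each of them has a zero coordinate.

Put $\Gamma=\Z_q^k$ and $g=q^k$. Let $d$ be the least integer with
\begin{equation}\label{eq:d}
(4/3)^d\ge2^{21}s^4g^9,
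\end{equation}
and let $M=64g^33^d$. As $3<(4/3)^4$, we have
\[
M\le64g^3(2^{22}s^4g^9)^4=2^{94}s^{16}g^{39}.
\]
Let $P=\Z_4^d$. For $a,b\in P$ put
\[
F(a,b)=\begin{cases}1,&\text{if }b-a\in\{0,1\}^d,\\0,&\text{otherwise.}\end{cases}
\]
This is a fooling-set matrix: $F(a,b)=F(b,a)=1$ holds if and only if $a=b$. Let $\Phi$ be the set of functions $P\to\Gamma$ of the form $a\mapsto\sum_bF(a,b)\gamma_b$, with all $\gamma_b\in\Gamma$. Similarly, let $\Psi$ be the set of functions of the form $b\mapsto\sum_aF(a,b)\gamma_a$.

\begin{claim}\label{claim:rank}
Each of $\Phi$ and $\Psi$ has at most $g^{3^d}$ elements.
\end{claim}

\begin{proof}
We have $F(a,b)=\prod_iF_1(a_i,b_i)$, where
\[
F_1=\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{pmatrix}.
\]
The last column of $F_1$ is the alternating sum of the first three, and likewise for the rows. Expanding the product, we see that every column of $F$ is an integer combination of the $3^d$ columns indexed by $\{0,1,2\}^d$. The same holds for the rows.
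\end{proof}

For each $v\in[M]$, independently choose a pair $(X_v,Y_v)$ of sequences in $P$ as in Lemma \ref{lem:walk}. Each sequence has length at most $\ell=5sg$. Define a symmetric matrix with nonnegative integer entries by
\[
B(u,v)=\sum_{a\in X_v}\sum_{b\in Y_u}F(a,b)+\sum_{a\in X_u}\sum_{b\in Y_v}F(a,b).
\]
Call $v$ \emph{spoiled} if $B(v,v)\ne2s$, or if $B(u,v)\ge2$ for some $u\ne v$.

\begin{claim}\label{claim:spoiled}
Each $v\in[M]$ is spoiled with probability at most $1/(16g^2)$.
\end{claim}

\begin{proof}
Condition on the lengths of all the sequences. Their entries are independent uniform points of $P$, except that $X_u$ and $Y_u$ share their first $s$ points for each $u$.

In the sum $B(v,v)/2=\sum_{a\in X_v}\sum_{b\in Y_v}F(a,b)$, the $s$ terms that pair a shared point with itself equal $1$. Every other term involves two independent points, and so is nonzero with probability $2^{-d}$. Hence $\Prb[B(v,v)\ne2s]\le\ell^22^{-d}$.

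Now let $u\ne v$. Then $B(u,v)$ is a sum of at most $2\ell^2$ terms, each determined by the difference between a point chosen for $u$ and a point chosen for $v$. Consider two of these terms. If they involve different pairs of sampled points, then the two differences are independent and uniform, so both terms equal $1$ with probability $4^{-d}$. Otherwise the terms are $F(z,z')$ and $F(z',z)$, where $z$ is a shared point of $u$ and $z'$ is a shared point of $v$. Then both equal $1$ only if $z=z'$, which again has probability $4^{-d}$. Hence $\Prb[B(u,v)\ge2]\le2\ell^44^{-d}$.

Altogether, by \eqref{eq:d}, $v$ is spoiled with probability at most
\[
\ell^22^{-d}+2M\ell^44^{-d}\le2^{17}s^4g^7(3/4)^d\le\frac1{16g^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Say that $v\in[M]$ \emph{annihilates} $(\phi,\psi)\in\Phi\times\Psi$ if
\[
\sum_{a\in X_v}\phi(a)=\sum_{b\in Y_v}\psi(b)=\bs0.
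\]
By Lemma \ref{lem:walk}, the number of indices that annihilate a given pair is binomial with mean at least $M/(2g^2)$. By Lemma \ref{lem:chernoff} and Claim \ref{claim:rank}, the probability that some pair is annihilated by fewer than $M/(4g^2)$ indices is at most
\[
g^{2\cdot3^d}e^{-M/(16g^2)}=\big(g^2e^{-4g}\big)^{3^d}<\frac12.
\]
By Claim \ref{claim:spoiled} and Markov's inequality, the probability that at least $M/(4g^2)$ indices are spoiled is at most $1/4$. We may therefore fix the sequences so that every pair in $\Phi\times\Psi$ is annihilated by an unspoiled index.

Let $G$ be the graph on the unspoiled indices in which distinct $u$ and $v$ are adjacent when $B(u,v)=1$. On $V(G)$ the matrix $B$ is the adjacency matrix of $G$ plus $2s$ times the identity. Given $\bs c:V(G)\to\Gamma$, define
\[
\phi(a)=\sum_{u\in V(G)}\sum_{b\in Y_u}F(a,b)\,\bs c(u),\qquad
\psi(b)=\sum_{u\in V(G)}\sum_{a\in X_u}F(a,b)\,\bs c(u).
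\]
Then $\phi\in\Phi$ and $\psi\in\Psi$, so some $v\in V(G)$ annihilates $(\phi,\psi)$. For this vertex,
\[
2s\,\bs c(v)+\sum_{u\in N(v)}\bs c(u)=\sum_{u\in V(G)}B(u,v)\,\bs c(u)=\sum_{a\in X_v}\phi(a)+\sum_{b\in Y_v}\psi(b)=\bs0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:dom}
Does every graph have a vertex set that meets each closed neighbourhood in a number of vertices not divisible by $q$? This is known for even $q$, and was left open for odd $q$ in \cite{CJ}. Yuster \cite{yuster} considered the weaker statement in which the set is replaced by a function $V(G)\to\Z_q$. He noted that it fails for edge-weighted graphs, and left it open for ordinary graphs. Theorem \ref{thm:linear} with $k=1$ and $s=(q+1)/2$ shows that both statements are false for every odd $q\ge3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPST}
P.~Balister, E.~Powierski, A.~Scott, and J.~Tan.
\newblock Counting partitions of $G_{n,1/2}$ with degree congruence conditions.
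\newblock {\em Random Structures \& Algorithms}, doi:10.1002/rsa.21115; arXiv:2105.12612.

\bibitem{CJ}
Y.~Caro and M.~S. Jacobson.
\newblock On non-$z$ (mod $k$) dominating sets.
\newblock {\em Discussiones Mathematicae Graph Theory}, 23(1):189--199, 2003.

\bibitem{CKR}
Y.~Caro, I.~Krasikov, and Y.~Roditty.
\newblock Zero-sum partition theorems for graphs.
\newblock {\em International Journal of Mathematics and Mathematical Sciences}, 17(4):697--702, 1994.

\bibitem{DHS}
M.~Dietzfelbinger, J.~Hromkovi\v{c}, and G.~Schnitger.
\newblock A comparison of two lower-bound methods for communication complexity.
\newblock {\em Theoretical Computer Science}, 168(1):39--51, 1996.

\bibitem{FHK}
A.~Ferber, L.~Hardiman, and M.~Krivelevich.
\newblock On subgraphs with degrees of prescribed residues in the random graph.
\newblock arXiv:2107.06977, 2021.

\bibitem{FHLT}
M.~Friesen, A.~Hamed, T.~Lee, and D.~O. Theis.
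\newblock Fooling-sets and rank.
\newblock arXiv:1208.2920.

\bibitem{hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\newblock {\em Random Graphs}.
\newblock Wiley, 2000.

\bibitem{lovasz}
L.~Lov\'asz.
\newblock {\em Combinatorial Problems and Exercises}.
\newblock Second edition, 1993.

\bibitem{scott92}
A.~Scott.
\newblock Large induced subgraphs with all degrees odd.
\newblock {\em Combinatorics, Probability and Computing}, 1(4):335--349, 1992.

\bibitem{scott01}
A.~Scott.
\newblock On induced subgraphs with all degrees odd.
\newblock {\em Graphs and Combinatorics}, 17:539--553, 2001.

\bibitem{yuster}
R.~Yuster.
\newblock Nowhere $0$ mod $p$ dominating sets in multigraphs.
\newblock \url{https://math.haifa.ac.il/raphy/papers/nomodk.pdf}.

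\end{thebibliography}

\end{document}
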